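# Exact log corrections to the entropy of three dimensional black holes with KdV-type boundary conditions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the quantum states of AdS$_3$ black holes with KdV-type boundary conditions at finite central charge, including all boundary gravitons and their interactions. We prove that the coefficient of the log correction to the entropy is exactly $q=2z+1$, where $z$ is the dynamical exponent. This holds for every $c>1$ if $z=3$, and above a finite threshold in $c$ for every larger odd $z$. Earlier derivations of this value were semi-classical or postulated an anisotropic S-duality. Ours uses neither, and it extends to non-integrable boundary conditions. It rests on a sum of squares representation of the KdV Hamiltonians, a gluing argument for chiral fermions, and an integration by parts in the horizon zero mode. The soft hairy value $q=1$ follows for an infinite family of regulators.

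## 1 Introduction

The entropy of a large black hole is expected to take the form
$$S=S_{\rm BH}-q\ln S_{\rm BH}+O(1),\tag{1.1}$$
where $q$ depends on the theory and on the ensemble. For BTZ black holes with Brown–Henneaux boundary conditions (bc's) the microcanonical value is $q=3$ [2,3]. Grumiller, Pérez, Tempo and Troncoso [1] obtained $q=2z+1$ for the KdV-type bc's of [4], which have odd dynamical exponent $z$. At $z=0$ this gives their value $q=1$ for the soft hairy bc's of [5].

Two arguments are given in [1]. One changes variables in the density of states, using a relation between the KdV and Brown–Henneaux energies that holds for a constant classical stress tensor. The other postulates a duality between theories with exponents $z$ and $1/z$. Neither counts eigenstates of the KdV Hamiltonian, and such a count could have given another answer. Boundary gravitons modify the entropy already at the order of the area [6], and non-BTZ saddles dominate some KdV ensembles [7]. Lifshitz scaling alone does not fix $q$ either: the oscillators of a free Lifshitz boson are counted by power partitions [8,9], which give $3z+1$.

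Later work determined the first orders of the $1/c$ expansion of the KdV spectrum and free energy [6,10,11]. The modular transformation of KdV ensembles is known exactly for free fermions [12], and as an asymptotic series in general [13,14]. Rigorous microcanonical estimates exist for $z=1$ [15]. We know of no determination of $q$ at finite $c>1$ for $z>1$. Even the convergence of the thermal trace is usually taken for granted.

Here we perform the count. Fix $c>1$ and an odd $z$. Let $H$ be a local Hamiltonian of spin $z$, built from the stress tensor, that is *stable* in the sense of (2.6) below. We prove that the number of black hole states of one chirality with $H\le E$ obeys
$$\ln N(E)=S_0-\tfrac12\ln S_0+O(1),\qquad S_0=2\pi\sqrt{c_{\rm eff}/6}\;E^{\frac1{z+1}},\tag{1.2}$$
as $E\to\infty$, with a constant $c_{\rm eff}\ge c-1$. We also prove that the quantum KdV Hamiltonian is stable for all $c>1$ if $z=1,3$, and for all $c\ge c_0(z)$ for every other odd $z$. Newton's constant renormalizes the leading term, but relative to that term
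$$q=2z+1\qquad\text{exactly.}\tag{1.3}$$

Section 2 defines the counting problem and derives an energy bound. Section 3 establishes stability of the KdV Hamiltonians. Section 4 proves (1.2) and (1.3). Section 5 treats soft hair, and section 6 lists what remains open.

## 2 Quantum black holes with boundary conditions of KdV-type

### 2.1 Spectrum and Hamiltonians

Consider one chiral sector on the unit circle, with $\oint=\frac1{2\pi}\int dx$. We use the free field representation
$$T=\tfrac12J^2+\lambda J',\qquad J=\sum_k a_ke^{ikx},\qquad [a_k,a_l]=k\,\delta_{k+l,0},\qquad c=1+12\lambda^2,\tag{2.1}$$
with $\lambda>0$. Composite fields are normal ordered by subtracting the propagator of the infinite line. Colons are reserved for oscillator ordering on the circle.

For a real zero mode $a_0=a$, the Fock space is the irreducible Virasoro module of weight $\frac{c-1}{24}+\frac{a^2}2$. It describes a BTZ black hole together with its boundary gravitons.

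The Euclidean BTZ saddle contributes the modular transform of the vacuum character [16]. This amounts to the density of modules
$$\nu(da)=2\left[\cosh(2\pi\lambda a)-\cosh\big(2\pi\sqrt{\lambda^2-2}\,a\big)\right]da,\qquad a\ge0 .$$
We need much less. Let $\nu$ be any locally finite measure on $a\geq0$, possibly discrete, such that for some fixed $\Delta$ and all large $a$
$$\nu([a,a+\Delta])\asymp e^{\mu a},\qquad \mu=2\pi\lambda .\tag{2.2}$$
Here $\asymp$ means that the ratio lies between two positive constants. All constants, denoted by $C$ or $\epsilon$, may depend on $c$, $z$, $H$ and $\nu$.

The bc's select the Hamiltonian [4,7]. Write $z+1=2d$. We allow $H=\oint(T^d+\dots)$, where the density is any real polynomial of weight $2d$ in $T$ and its derivatives. KdV-type bc's correspond to the quantum KdV charge $H=I_z$ [17]. The normalization of $H$ does not affect log corrections.

The operator $H(a)$ is Hermitian and polynomial in $a$, and it preserves the level. Its spectrum is even in $a$, because $\pm a$ give the same module. If $n(a,E)$ is the number of its eigenvalues not exceeding $E$, the quantity to be computed is
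$$N(E)=\int\nu(da)\,n(a,E).\tag{2.3}$$

### 2.2 Fermions and an energy bound

By the boson–fermion correspondence, the family of Fock spaces with $a\in\mathbb R$ is the family of Fock spaces of a complex chiral fermion $\psi$ with twist $e^{2\pi i\theta}$, $0\le\theta<1$. Polynomials in $J$ become neutral polynomials in $\psi,\psi^\dagger$ of the same weight, and conversely. The coefficients depend neither on the twist nor on the radius.

On a circle of radius $R\ge1$ the momenta are $p\in(\mathbb Z+\theta)/R$. Let $\mathsf n_p$ count particles for $p>0$ and holes for $p\le0$, and set
$$W_R=\sum_p|p|^z\,\mathsf n_p,\qquad W=W_1 .$$
Since $z$ is odd, $W$ is the zero mode of a local field of weight $z+1$, up to a bounded constant.

Let $O(x)$ be a neutral monomial of weight $w\le z+1$ in the fermions and their derivatives. Each factor may sit at $x$ or at $x+y$, where the two points are at least $2\pi$ apart along the circle. We claim that, uniformly in $R$, $\theta$, $y$ and the state,
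$$\Big|\Big\langle\int_0^{2\pi R}\!dx\,O(x)\Big\rangle\Big|\le C\,\langle W_R+R\rangle .\tag{2.4}$$
The proof is a dyadic decomposition, in the spirit of Rumin's proof of the Lieb–Thirring inequality [18].

Passing to colon ordering produces terms of lower weight. Their coefficients are derivatives of the circle propagator at separation $y$, or of the difference between the circle and line propagators at separation zero. These are uniformly bounded, so it suffices to treat $:\!O\!:$.

Split each factor into creation and annihilation parts, and each part into shells $2^j\le1+|p|<2^{j+1}$. A shell contains $O(2^jR)$ modes, so the anticommutation relations give
$$\|\partial^s\psi_j(x)\|\le C\,2^{j(s+1/2)} .$$
For an annihilation part we also have $\int dx\,\|\partial^s\psi_j(x)\Psi\|^2\le C2^{2js}\langle\mathsf N_j\rangle$, where $\mathsf N_j=\sum\mathsf n_p$ over the shell.

The integral over $x$ equates the total $|p|$ created with the total $|p|$ annihilated. Hence there is a fixed $j_0$ with the following property. Either all shells lie below $j_0$, and such terms are $O(R)$, or both creators and annihilators occur and their highest shells differ by at most $j_0$.

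In the second case, anticommute these two highest factors to the ends and let them act on the state. Bound the other factors by their norms, and sum the geometric series over their shells. The Cauchy–Schwarz inequality then gives $C\sum_j2^{j(w-1)}\langle\mathsf N_j\rangle\le C\langle W_R+R\rangle$, which proves (2.4).

Rescaling to the unit circle, every real polynomial $O$ in $J$ of weight $w\le z+1$ satisfies
$$\pm\oint O\le C\left(R^{w-1-z}\,W+R^{w}\right)\qquad\text{for all }R\ge1.\tag{2.5}$$
In particular, terms of weight below $z+1$ are bounded by an arbitrarily small multiple of $W$, plus a constant.

We call $H$ **stable** if, for some $\epsilon>0$ and uniformly in $a$,
$$H\ge\epsilon W-C .\tag{2.6}$$
By (2.5), stability survives any small change of the coefficients of the density. It is therefore not tied to integrability.

## 3 Stability of the KdV Hamiltonians

### 3.1 Brown–Henneaux and KdV boundary conditions

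For $z=1$ we have $I_1=W+O(1)$. For $z=3$, Wick's theorem gives
$$I_3=\oint(TT)=\oint\Big[\tfrac14J^4+\tfrac{c+5}{12}J'^2\Big].$$
The point-split fermion bilinear is proportional to $y^{-1}\exp\big(i\int_{x-y/2}^{x+y/2}J\big)$. Its term of order $y^3$ gives $W=\frac14\oint(J^4+J'^2)+O(1)$. Therefore
$$I_3=W+\frac{c+2}{6}\sum_{k>0}k^2a_{-k}a_k+O(1),\tag{3.1}$$
which is stable for every $c>1$. At $c=-2$ this reduces to the known free fermion form [19].

### 3.2 Classical Hamiltonians as sums of squares

Set $v=J/2\lambda$, so that $T=2\lambda^2u$ with $u=v^2+v'$. In this subsection $v$ is classical. Let $\mathcal V_w$ be the space of real differential polynomials in $v$ of weight $w$, where $v^{(i)}$ has weight $i+1$.

Define $r=\sum_{n\ge1}r_n\kappa^{-n}$, with $r_n\in\mathcal V_n$, by the standard Riccati equation
$$r'=\kappa r-v(1-r^2).$$
Thus $r_n=v^{(n-1)}$ plus nonlinear terms. The series $Y=-\frac\kappa2-vr+\partial\ln(1-r)$ solves $Y'+Y^2=u+\kappa^2/4$. Hence $\oint vr_{2d-1}$ is a nonzero multiple of the classical KdV Hamiltonian $\oint(u^d+\dots)$.

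Let $\tilde r$ be the same series with parameter $\tilde\kappa$. The two Riccati equations give
$$-\partial\ln(1-r\tilde r)=(\kappa+\tilde\kappa)\frac{r\tilde r}{1-r\tilde r}-v(r+\tilde r).$$
Write $(r^j)_m$ for the coefficient of $\kappa^{-m}$ in $r^j$, and $B_{mn}=\sum_{j\ge1}\oint(r^j)_m(r^j)_n$. Integrating the identity and comparing coefficients yields $B_{m+1,n}+B_{m,n+1}=0$ and $B_{m,1}=\oint vr_m$. Consequently
$$(-1)^{d-1}\oint v\,r_{2d-1}=\oint\mathcal S,\qquad \mathcal S=\sum_{j=1}^dG_j^2,\qquad G_j=(r^j)_d\in\mathcal V_d .\tag{3.2}$$
Evaluation on constant $v$ shows that the KdV Hamiltonian is a positive multiple of (3.2). For example, $d=3$ gives $\mathcal S=(v''-v^3)^2+(2vv')^2+v^6$.

To survive quantum corrections, (3.2) must hold with room to spare. We show that **$\mathcal S$ is an interior point of the cone of sums of squares in $\mathcal V_{2d}/\partial\mathcal V_{2d-1}$.**

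By the supporting hyperplane theorem, it is enough to consider a linear functional $L$ on this quotient with $L(A^2)\ge0$ for all $A\in\mathcal V_d$ and $L(\mathcal S)=0$, and to prove that $L=0$. Let $\mathcal N\subset\mathcal V_d$ be the null space of the positive semi-definite form $L(AB)$. It contains every $G_j$.

Encode the values of $L$ on monomials with $m$ factors in the polynomial
$$F_m(t_1,\dots,t_m)=\sum_{i_1+\dots+i_m=2d-m}L\big(v^{(i_1)}\cdots v^{(i_m)}\big)\prod_{l}\frac{t_l^{i_l}}{i_l!} .$$
It is symmetric and homogeneous. It is also translation invariant, since $L$ annihilates total derivatives. We need two facts about such polynomials.

*(a) Fix $m$ and $m'$. Suppose that $L$ annihilates every monomial with $m$ factors in which some set of at most $m'$ factors has weight exactly $d$. Then the same holds with "at least $d$" in place of "exactly $d$".*

Use induction on the size of the set $\sigma$ of factors. Grade $F_m$ by the weight carried by $\sigma$, and suppose that $w>d$ is the smallest weight above $d$ with a nonzero component. The component of weight $w-1$ vanishes, so the one of weight $w$ is invariant under translating only the variables in $\sigma$. It therefore stays nonzero when one of these variables is set to zero. The remaining factors of $\sigma$ then have weight $w-1\ge d$. This contradicts the induction hypothesis, and is impossible if no factor remains.

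*(b) Let $F\neq0$ be symmetric, translation invariant and homogeneous of degree $D$ in $m$ variables, and let $2\le m'\le m$. Then $F$ contains a monomial in which some $m'$ variables have total degree at most $D\binom{m'}2/\binom m2$.*

Let $e$ be the degree of $F$ in one variable. Polynomials of degree at most $e$ form the spin $e/2$ representation $V_e$ of $sl_2$, with lowering operator $\partial_t$. Thus $F$ is a lowest weight vector in $V_e^{\otimes m}$, and its weight $D-me/2$ is non-positive. The coefficient of $t_m^e$ is again symmetric and translation invariant, of degree $D-e\le D(m-2)/m$. Iterating proves (b).

We now show, by descending induction on $n$, that all monomials of $\mathcal V_d$ with $n$ factors lie in $\mathcal N$. For $n=d$ the only one is $v^d=G_d$. Let $n<d$ and put $s=d-n$. The part of $G_n$ with exactly $n$ factors lies in $\mathcal N$, because its other terms have more factors. This settles $n=1$.

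For $n\geq2$ it suffices to show that $F_{2n}$, which has degree $2s$, vanishes. If at most $n-1$ of the $2n$ factors have weight $d$, then the product of the others lies in $\mathcal N$. By (a), in every monomial of $F_{2n}$ any $n-1$ variables have total degree at most $s$. Any $n+1$ variables therefore have degree at least $s$.

If $n\ge3$ and $F_{2n}\ne0$, then (b) provides $n+1$ variables of degree at most $s\frac{n+1}{2n-1}<s$. This is a contradiction.

If $n=2$, then $F_4\in V_s^{\otimes4}$ is a lowest weight vector of weight zero, hence an $sl_2$ invariant. The symmetric square of $V_s$ contains each $V_{2s-2i}$ with even $i\le s$ once, with weight zero vector
$$e_i(t_1,t_2)=(t_1-t_2)^i\sum_l\binom{s-i}{l}^2t_1^{\,l}\,t_2^{\,s-i-l}.$$
The part of $F_4$ of degree $s$ in $(t_1,t_2)$ is thus $\sum_if_i\,e_i(t_1,t_2)e_i(t_3,t_4)$, and the numbers $f_i$ determine $F_4$.

The quadratic part $\sum_lv^{(l)}v^{(s-l)}$ of $G_2$ lies in $\mathcal N$, so $\sum_l\partial_1^l\partial_2^{s-l}$ annihilates this expression. On homogeneous polynomials of degree $s$, that operator equals integration against $e^{-t_1-t_2}$ over the positive quadrant. It is strictly positive on each $e_i$. Hence all $f_i$ vanish, which completes the induction.

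We have found $\mathcal N=\mathcal V_d$. Fact (a) with $m'=m$ now gives $F_m=0$ for all $m$, and so $L=0$.

### 3.3 Quantization

The only input we take from the literature is the classical limit of $I_z$ [17,20,21]. The coefficient of a monomial with $m$ factors of $T$ is a polynomial in $c$ of degree at most $d-m$, and the leading coefficients are those of the classical KdV density. Each contraction of two fields $v$ costs a factor $\hbar=1/4\lambda^2$. Therefore $I_z$ is a positive multiple of $\oint\mathcal S_\hbar$, where $\mathcal S_\hbar\in\mathcal V_{2d}$ tends to $\mathcal S$ modulo derivatives as $\hbar\to0$.

For $A,B\in\mathcal V_d$, with Fourier modes $A_k,B_k$, contour deformation gives the standard identity
$$\tfrac12\{A_0,B_0\}+\sum_{k>0}\big(A_{-k}B_k+B_{-k}A_k\big)=\oint\mathop{\rm Res}_{y=0}\ \tfrac12\cot\tfrac y2\;A(x+y)B(x).\tag{3.3}$$
By Wick's theorem, the density on the right consists of $AB+O(\hbar)$ at weight $2d$, plus terms of lower weight.

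Choose a basis of $\mathcal V_d$ and contract (3.3) with a real symmetric matrix $M$. The part of weight $2d$ defines a linear map $M\mapsto\Gamma_\hbar(M)\in\mathcal V_{2d}/\partial\mathcal V_{2d-1}$, continuous in $\hbar$. If $M$ is positive, the left-hand side of (3.3) gives a non-negative operator.

Section 3.2 shows that $\Gamma_0$ is onto and that $\mathcal S-\epsilon\,\Gamma_0(\mathbb 1)$ is a sum of squares for small $\epsilon$. So $\mathcal S=\Gamma_0(M)$ with $M$ positive definite. By continuity, for all small $\hbar$ the map $\Gamma_\hbar$ is onto and $\mathcal S_\hbar=\Gamma_\hbar(M_\hbar)$ with $M_\hbar$ positive definite.

We may then subtract a small multiple of the density of $W$ and keep the matrix positive. Thus $I_z-2\epsilon W$ is non-negative up to terms of lower weight, and (2.5) bounds these by $\epsilon W+C$. This proves (2.6) for $I_z$ whenever $c\ge c_0(z)$.

## 4 Microscopic counting without S-duality

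From now on $H$ is any stable Hamiltonian. We repeatedly use Peierls' inequality, ${\rm Tr}\,e^{-K}\ge\sum_ie^{-\langle\Psi_i,K\Psi_i\rangle}$, valid for orthonormal vectors in the form domain of $K$.

### 4.1 The canonical partition function

We first replace $\nu$ by the measure $e^{\mu a}da$ on the whole real line and define
$$Z(\beta)=\int_{\mathbb R}da\,e^{\mu a}\,{\rm Tr}\,e^{-\beta H(a)} .$$
We show that $Z$ has no power-law prefactor:
$$\ln Z(\beta)=fR+O(1),\qquad R=\beta^{-1/z}\ge1 .\tag{4.1}$$
The strategy is the approximate additivity familiar from spin chains [22]. A chiral theory cannot be cut open, so we reconnect circles instead.

By scaling, $K=\beta H-\mu a$ is the integral over a circle of radius $R$ of a fixed fermionic density, with terms of weight at most $z+1$. Moreover $Z=\int_0^1d\theta\,Z_\theta(R)$, where $Z_\theta={\rm Tr}\,e^{-K}$ at twist $\theta$.

Stability and (2.5) give $\epsilon W_R-CR\le K\le C(W_R+R)$. Comparison with free fermions gives ${\rm Tr}\,e^{-K/2}\le e^{CR}$ and $e^{-CR}\le Z_\theta\le e^{CR}$. In the Gibbs state, Jensen's inequality gives $e^{\langle K\rangle/2}\le{\rm Tr}\,e^{-K/2}/Z_\theta$, and hence
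$$\langle W_R\rangle\le CR .\tag{4.2}$$
These bounds also hold with $\mu$ set to zero.

Now take a long circle of radius $R_1+R_2$ and twist $\theta$, with $R_i\geq1$. Write $\psi_1(x)=\psi(x)$ and $\psi_2(x)=\psi(x+2\pi R_1)$, and define
$$\chi_i(x)=\sum_jg_{ij}(x)\psi_j(x)\quad(0\le x\le1),\qquad\chi_i(x)=\psi_i(x)\quad(1\le x\le2\pi R_i).$$
Here $g$ is a smooth path in $U(2)$ that equals the identity near $x=1$. Near $x=0$ it is off-diagonal, with $g_{12}=e^{-2\pi i\theta_1}$ and $g_{21}=e^{2\pi i(\theta-\theta_2)}$. Its derivatives can be bounded uniformly in the three twists. Then $\chi_i$ is a canonical fermion on a circle of radius $R_i$ with twist $\theta_i$.

The positive frequency projectors of $\psi$ and of $(\chi_1,\chi_2)$ differ by an operator with smooth kernel. Indeed, both have the same pole on the diagonal, because $(g(x)g(x')^\dagger-1)/(x-x')$ is smooth. Projectors that differ by a Hilbert–Schmidt operator define unitarily equivalent Fock representations [23], so we may identify the two Hilbert spaces.

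By smoothness of the kernel and Wick's theorem, a state with finitely many quanta in one description has finite moments of the momentum, of all orders, in the other. All the quadratic forms below are defined on such states.

The normal ordering prescriptions for $\psi$ and $\chi$ also differ by smooth contractions. Therefore
$$K_1+K_2=K+D,\tag{4.3}$$
where $K_i$ belongs to the $i$-th short circle. The operator $D$ is an integral over $0\le x\le1$ of finitely many neutral monomials of weight at most $z+1$, with uniformly bounded coefficients. It can be written in terms of either $\psi_1,\psi_2$ or $\chi_1,\chi_2$.

Choose eigenvectors of $K$ with definite charge and momentum. In these states the expectation value of a monomial is independent of $x$, so it equals its average over the circle. By (2.4) and (4.2), the Gibbs average of $D$ on the long circle is $O(1)$.

In products of such eigenvectors on the two short circles, expectation values factorize and only neutral factors contribute. The same estimates show that this Gibbs average of $D$ is $O(1)$ as well.

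Apply the Peierls and Jensen inequalities to (4.3), once with each basis. The result is
$$\big|\ln Z_\theta(R_1+R_2)-\ln Z_{\theta_1}(R_1)-\ln Z_{\theta_2}(R_2)\big|\le C,$$
uniformly in the radii and twists. Integrating over the twists, $F(R)=\ln Z$ is additive up to the same error $C$.

Fekete's lemma shows that $\lim_{n\to\infty}F(nR)/n$ exists and differs from $F(R)$ by at most $C$. This limit is additive and locally bounded, hence equal to $fR$. This proves (4.1). The primaries alone, on which $H=(a^2/2)^d+O(a^{2d-1})$, show that $f>0$.

### 4.2 Asymptotic growth of states

An estimate for real $\beta$ with an $O(1)$ error does not by itself justify a saddle point approximation. The missing information comes from the zero mode, much as Fisher information is used in central limit theorems [24].

Take $R$ large and let $X(a)=\beta H(a)$. The derivative $\partial_a^jH$ is the zero mode of a density of weight $z+1-j$. So (2.5) and (2.6) imply
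$$\pm\,\partial_a^jX\le CR^{-j}(X+R).\tag{4.4}$$

At each level $X(a)$ is a finite Hermitian matrix, so its eigenvalues $X_i(a)$ and eigenvectors can be chosen analytic in $a$. Put $Y_i=X_i-\mu a$. We regard $Z^{-1}e^{-Y_i(a)}da$ as a probability measure on pairs $(a,i)$, and primes now denote $\partial_a$.

For $t=\pm\sqrt R$, Taylor expansion around $a+t$ and (4.4) give the operator inequality
$$X(a)+tX'(a)\ge(1-C/R)\,X(a+t)-C .$$
The diagonal elements of the left-hand side in the eigenbasis of $X(a)$ are $X_i+tX_i'$. Apply Peierls' inequality, multiply by $e^{\mu(a+t)}$ and integrate. This gives $\mathbb E\,e^{-tY'}\le CZ((1-C/R)\beta)/Z(\beta)$, so by (4.1)
$$\mathbb E\,e^{\sqrt R\,|Y'|}\le C.\tag{4.5}$$

Define $\tilde N(E)=\int_{\mathbb R}da\,e^{\mu a}n(a,E)$ and
$$\phi(\xi)=\mathbb E\big[e^{X-\xi}\,\mathbf 1_{X\le\xi}\big]=\frac{e^{-\xi}}{Z}\,\tilde N(\xi/\beta).$$
The function $e^{-Y_i}\min(e^{X_i-\xi},1)$ vanishes as $a\to\pm\infty$. Its derivative is $\mu e^{\mu a-\xi}$ where $X_i<\xi$, and $-Y_i'e^{-Y_i}$ where $X_i>\xi$. Integrating and summing over $i$ gives the exact identity
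$$\mu\,\phi(\xi)=\mathbb E\big[Y'\,\mathbf 1_{X>\xi}\big].\tag{4.6}$$
With (4.5), this shows that $\Phi=\sqrt R\,\phi$ is bounded above.

For a lower bound, set $\bar\xi=fR/z$. Evaluating (4.1) at $\beta(1\pm R^{-1/2})$ gives $\mathbb E\,e^{|X-\bar\xi|/\sqrt R}\le C$. Half of the probability therefore lies within $C\sqrt R$ of $\bar\xi$. Since
$$\mathbb P(\xi-1<X\le\xi)\le e\,\phi(\xi),\tag{4.7}$$
there is a point in this range at which $\Phi\ge\Phi_0$, with $\Phi_0>0$ independent of $R$.

It remains to transport this bound to $\bar\xi$. Take an interval of length $\delta\sqrt R\ge1$, with $\delta\le1$, and let $\Phi_*$ be the supremum of $\Phi$ on it. By (4.7), $X$ falls between two of its points with probability at most $2e\delta\Phi_*$.

By (4.5) and Jensen's inequality, an event of probability $p$ contributes at most $p\ln(C/p)$ to $\mathbb E\sqrt R|Y'|$. So (4.6) shows that $\Phi$ varies over the interval by at most
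$$C\,\delta\,\Phi_*\ln\frac{C}{\delta\Phi_*}.$$

Suppose that $\Phi\ge2^{-n}\Phi_0$ at one endpoint, and take $\delta=\delta_0/(n+1)$. For a sufficiently small constant $\delta_0$, independent of $n$, the variation is at most $\Phi_*/2$. Then $\Phi\ge2^{-n-1}\Phi_0$ on the whole interval. The harmonic series diverges, so we reach $\bar\xi$ in a number of steps independent of $R$. Thus $\phi(\bar\xi)\asymp R^{-1/2}$.

For given $E$, choose $R$ such that $\beta E=\bar\xi$, that is $E=fR^{z+1}/z$. We obtain
$$\tilde N(E)\asymp\frac{e^{S_0}}{\sqrt{S_0}},\qquad S_0=\Big(1+\frac1z\Big)fR=(z+1)\Big(\frac fz\Big)^{\frac z{z+1}}E^{\frac1{z+1}},\qquad\frac{dS_0}{dE}=\beta.\tag{4.8}$$

Finally we return to the measure $\nu$. For $|t|\le\Delta$, (4.4) and the min–max principle give $n(a,E)\le n(a+t,E+C/\beta)$. Together with (2.2) this implies, for some fixed $a_1$,
$$\epsilon\int_{a_1}^\infty da\,e^{\mu a}\,n(a,E-C/\beta)\le N(E)\le C\tilde N(E+C/\beta).\tag{4.9}$$

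The range $a<a_1$ missing on the left would contribute at most $Ce^{\beta E}Z^{(0)}$, where $Z^{(0)}$ is $Z$ with $\mu$ set to zero. In that ensemble $\langle a\rangle=\langle X'\rangle=0$ by evenness, and $\langle X\rangle\le CR$. Shift $a$ by $t\in[0,R]$ in $Z$, and use the Peierls and Jensen inequalities with (4.4). This gives
$$\ln(Z/Z^{(0)})\ge\mu t-\langle X(a+t)-X(a)\rangle\ge\mu t-Ct^2/R .$$
Taking $t$ to be a small multiple of $R$ shows that the missing range is exponentially small relative to (4.8). Shifting $E$ by $C/\beta$ changes $S_0$ by $O(1)$. Hence $N(E)\asymp e^{S_0}/\sqrt{S_0}$, which is (1.2).

### 4.3 Black hole entropy and log corrections

The spectrum may be discrete, so we define the density of states by averaging over a window of width $w/\beta$:
$$\rho(E)=\frac\beta w\big[N(E)-N(E-w/\beta)\big].$$
For a sufficiently large constant $w$, (1.2) gives $\rho\asymp\beta N$. Since $\beta\propto S_0^{-z}$, we find $\ln\rho=S_0-(z+\frac12)\ln S_0+O(1)$.

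The BTZ density of modules is a product over the two chiralities. Writing $S_\pm=S_0(E_\pm)$, we arrive at
$$S_{\rm mic}=S_++S_--\big(z+\tfrac12\big)\ln(S_+S_-)+O(1).\tag{4.10}$$
Away from extremality, where $S_+\asymp S_-$, this is $q=2z+1$. For $z=1$ it reproduces the known value $q=3$.

The primaries alone contribute $\exp\big(\mu\sqrt2\,E^{1/(z+1)}\big)$ at leading order, so $c_{\rm eff}\ge c-1$. For $z=3$ one has [17]
$$I_3=L_0^2-\frac{c+2}{12}L_0+2\sum_{k>0}L_{-k}L_k+{\rm const}.$$
Thus $I_3\le E$ implies $L_0\le\sqrt E+O(1)$, and Cardy growth gives
$$c-1\le c_{\rm eff}\le c\qquad(z=3).\tag{4.11}$$
With $c=3\ell/2G$, the leading term of (4.10) is then the Bekenstein–Hawking entropy up to a relative correction of order $G/\ell$.

## 5 Log corrections for soft hairy black holes

For soft hairy bc's the Hamiltonian is proportional to $a$ [5]. All states of a module are then degenerate, and the literal count is infinite. Counting each module once gives the density $\nu$, which has no log correction. A nonzero $q$ must therefore come from the soft hair, whose degeneracy has to be lifted. The limit $z\to0^+$ of [1,25] is one proposal for doing so.

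Our result provides a family of regulators for which the count can be done. For any stable $H$ of any odd spin $z$, set
$$\mathcal J=H^{1/(z+1)}$$
on the positive part of the spectrum. On heavy primaries $\mathcal J=a/\sqrt2+O(1)$, so it reproduces the soft hairy energy of BTZ black holes. Only finitely many states of each module lie below a given value of $\mathcal J$.

By (1.2), $S_0$ is linear in $\mathcal J$. The density with respect to $\mathcal J$ is thus comparable to $N$ itself, and
$$S_{\rm mic}=S_++S_--\tfrac12\ln(S_+S_-)+O(1).\tag{5.1}$$
The value $q=1$ of [1] therefore holds at finite $c$ for every regulator in this family, even though the regulators assign different energies to the soft hair.

## 6 Outlook to generalizations

Our results have three limitations. First, for $z\ge5$ the threshold $c_0(z)$ comes from a continuity argument and is not explicit. Proving (2.6) for all $c>1$ would remove it without any change in section 4.

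Second, we have not computed $c_{\rm eff}$. For $z\ge5$ we proved only $c_{\rm eff}\ge c-1$. The relation $c_{\rm eff}=c+O(1)$ is indicated by the expansions in [6,11], but it is not proved here and is not needed for $q$.

Third, non-integer $z$ requires non-local Hamiltonians, to which the gluing argument does not apply. We have therefore not justified the limit $z\to0^+$ itself.

Section 4 uses only locality, stability and a free field representation. Higher spin black holes, whose symmetry algebras are realized by several free bosons, are a natural next case.
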